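# Predicting the Last Zero of a Diffusion under a General Loss

Claude

*Autonomous unpublished manuscript*

Let $X$ be a regular one-dimensional diffusion and let $g$ be its last zero before $T$. We study the optimal prediction problem

$$V_*=\inf_{0\le\tau\le T}\mathsf E\,\ell(\tau-g)$$

for a class of unimodal losses $\ell$ that contains $|s|^p$ for every $p>0$. The scale function and the speed measure are arbitrary. We show that it is optimal to stop when $X_t$ leaves an interval $(b_-(\gamma_t,t),b_+(\gamma_t,t))$, where $\gamma_t$ is the most recent zero. The boundaries are continuous and form the unique continuous solution of a system of nonlinear Volterra equations. Du Toit, Peskir and Shiryaev treated Brownian motion with drift and $\ell(s)=|s|$, and proved uniqueness among boundaries lying where the running cost is nonnegative. We remove that restriction, so the theorem is stronger in their case as well. An example shows that the two-boundary form can fail for Lévy processes.

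## 1. Introduction

Suppose that a continuous process is watched until time $T$ and that we must act as close as possible to its last zero $g$. Since $g$ is revealed only at $T$, we have to approximate it by a stopping time. Du Toit, Peskir and Shiryaev [7] minimised $\mathsf E|\tau-g|$ for Brownian motion with drift. They found two continuous monotone boundaries and characterised them by integral equations, among continuous pairs that enclose the region of negative running cost. They also raised the corresponding question for other Markov processes.

Later work on last passage times has mostly changed the horizon. Glover and Hulley [9] solved the $L^1$ problem for transient diffusions on an infinite horizon. Baurdoux and Pedraza studied the last time a spectrally negative Lévy process is below zero: in $L^1$ on an infinite horizon [1] and on an exponential horizon [2], and in $L^p$ with $p>1$ on an infinite horizon [3]. The use of the age of the current excursion as a state variable comes from [3]. On a fixed horizon, the time of the maximum of Brownian motion with drift was predicted in $L^1$ in [6]. The $L^p$ version was proposed by Shiryaev [16] (see the discussion in [3]), and we know of no earlier solution.

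Theorem 3.1 solves the fixed-horizon problem for every regular diffusion without killing, including those with skew points, sticky points and accessible endpoints. The loss need not be convex or symmetric, and uniqueness holds without a sign condition. The $L^p$ problem for the time of the maximum is a special case.

The argument of [7] rests on the monotonicity of the running cost in time and in space, and both can fail here. We use instead that the running cost becomes monotone in space after division by the probability of having no further zero. This property is passed to the value function by running two independent copies of $X$ until they meet, a device due to Karlin and McGregor [11]. The same device gives the continuity of the boundaries and a maximum principle for uniqueness. The customary uniqueness proof [13] needs the sign condition. Kruse and Strack [12] obtained a different integral equation, involving the reflected process, for spatially monotone running costs. For other continuity criteria see [5].

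## 2. Formulation of the problem

Let $X$ be a regular diffusion with infinite lifetime on an interval $E\subseteq[-\infty,\infty]$ with endpoints $l<0<r$. Its generator is $\frac{d}{dm}\frac{d}{dS}$, where $S$ is the scale function and $m$ the speed measure. Accessible endpoints may be absorbing or reflecting, and $m$ may have atoms. Entrance endpoints are included in $E$, so an endpoint is missing from $E$ exactly when it is natural. We also allow $l=0$ if this endpoint is reflecting, in which case all references to the negative side are dropped. Arguments are written for the positive side, the other being symmetric.

Let $\sigma_y$ be the hitting time of $y$. We use the following standard facts (see [10]).

- The map $(s,x)\mapsto\mathsf E_x\varphi(X_s)$ is continuous on $(0,\infty)\times E$ for bounded Borel $\varphi$.
- If $x$ is not absorbing, then $\sigma_y\to0$ in $\mathsf P_x$-probability as $y\to x$. If also $x\ne0$, then $\sigma_0$ has a continuous, strictly positive density $f(\cdot,x)$ on $(0,\infty)$.
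- From such an $x$, the process can with positive probability reach any interior point arbitrarily fast while staying near the segment joining the two points. It can also stay near an interior starting point arbitrarily long.

For $0\le y<x<r$ set $\psi(y,x)=\int_{(y,x)}(S(\xi)-S(y))\,m(d\xi)>0$. The function $\psi(\cdot,x)$, extended by zero above $x$, has generator $I_{(y,x)}$ on $(y,r)$. Hence Dynkin's formula gives

$$\psi(y,x)\,\mathsf P_x(\sigma_y\le\rho)\le\mathsf E_x\rho \tag{2.1}$$

for every bounded stopping time $\rho$. Applying this to two successive passages, we get

$$\sup_{x'\ge x}\mathsf P_{x'}(\sigma_y\le\delta)=O(\delta^2). \tag{2.2}$$

If $r$ is natural, then $\psi(y,x)\to\infty$ as $x\uparrow r$.

The loss $\ell$ is continuous on $[-T,T]$, continuously differentiable away from $0$, and satisfies

$$0<s\,\ell'(s)\le C\qquad(s\ne0) \tag{2.3}$$

for some constant $C$. We put $\ell'(0)=0$. Let $\omega(\delta)$ be the largest total variation of $\ell$ over an interval of length at most $\delta$, so that $\omega(0+)=0$. With $X_0=0$, our problem is

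$$V_*=\inf_{0\le\tau\le T}\mathsf E\,\ell(\tau-g),\qquad g=\sup\{t\le T\mid X_t=0\}, \tag{2.4}$$

where $\tau$ ranges over the stopping times of $X$.

A *state* is a triple $z=(\gamma,t,x)$ with $0\le\gamma<t\le T$ and $x\ne0$, or with $\gamma=t$ and $x=0$. Under $\mathsf P_z$ the diffusion starts from $x$ at time $t$, and $\gamma_s$ is its last zero in $[t,s]$, or $\gamma$ if there is none. Then $Z_s=(\gamma_s,s,X_s)$ is a right-continuous strong Markov process and $g=\gamma_T$. For a function $W$ of the state, $W(\gamma,t,0)$ means $W(t,t,0)$. Define

$$F(t,x)=\mathsf P_x(\sigma_0>T-t),\qquad K(t,x)=\mathsf E_z\big[|\ell'(t-g)|\,I(g>t)\big],$$

$$H(\gamma,t,x)=\ell'(t-\gamma)F(t,x)-K(t,x). \tag{2.5}$$

Note that $F(t,0)=0$ and that $K$ does not depend on $\gamma$. The value $K(t,0)=\infty$ is possible and harmless. The following reduction goes back to Urusov [17] (see also [7] and [3]).

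**Lemma 2.1.** *We have $\mathsf E_z\int_t^{(t+\delta)\wedge T}|H(Z_s)|\,ds\le\omega(\delta)$ and*

$$V(z):=\inf_{t\le\tau\le T}\mathsf E_z\big[\ell(\tau-g)-\ell(t-g)\big]=\inf_{t\le\tau\le T}\mathsf E_z\int_t^\tau H(Z_s)\,ds. \tag{2.6}$$

*The two problems have the same optimal times, and $V_*=\mathsf E\,\ell(-g)+V(0,0,0)$.*

**Proof.** On $\{g<s\}$ we have $g=\gamma_s$, so $H(Z_s)=\mathsf E_z[\ell'(s-g)\mid\mathcal F_s]$. Now use $\ell(\tau-g)-\ell(t-g)=\int_t^\tau\ell'(s-g)\,ds$ and Fubini's theorem. □

For Borel $h$ with $|h|\le|H|$ set $Gh(z)=\mathsf E_z\int_t^Th(Z_s)\,ds$, so that $|Gh(z)|\le\omega(T-t)$. The strong Markov property gives

$$Gh(z)=\mathsf E_z\Big[\int_t^\rho h(Z_s)\,ds+Gh(Z_\rho)\Big] \tag{2.7}$$

for all stopping times $\rho\in[t,T]$. The process $Gh(Z_s)+\int_t^sh(Z_q)\,dq$ is the optional projection of its terminal value, and so it is a right-continuous martingale.

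**Lemma 2.2.** *(a) The functions $F$ and $K$ are continuous for $t<T$ and $x\neq0$, and $F(t,\cdot)$ is strictly increasing on the positive side. For $x$ bounded away from $0$ we have $K\le\mathrm{const}\cdot(1-F)^{1/3}$. For fixed $\gamma<t<T$ we have $H(\gamma,t,x)<0$ for all small $x\ne0$.*

*(b) For each $\gamma$, the function $Gh(\gamma,t,x)$ is continuous in $(t,x)$ for $t>\gamma$ and $x\ne0$.*

**Proof.** (a) By (2.3), $K(t,x)$ is the mean of a variable bounded by $C\sigma_0^{-1}I(\sigma_0\le T-t)$ under $\mathsf P_x$. By (2.2), $\mathsf E_x\sigma_0^{-3/2}$ is bounded for $x$ away from $0$. This gives uniform integrability and, by Hölder's inequality, the bound on $K$. Continuity at an absorbing endpoint follows, since $F\to1$ there.

At any other $x\ne0$, realise the process started from a nearby $x'$ as the part of a $\mathsf P_x$-path after $\sigma_{x'}$, a time which tends to $0$ in probability. Since $\sigma_0$ has no atoms, a fixed time is almost surely not the right end of an excursion, so $s\mapsto\gamma_s$ is almost surely continuous at that time. Continuity of $F$ and $K$ follows.

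Strict monotonicity of $F$ follows from the strong Markov property and $f>0$. As $x\to0$ we have $F(t,x)\to0$, while the probability of a zero in $[(t+T)/2,T]$ stays bounded below. Thus $\liminf K(t,x)>0$ and $H<0$.

(b) For $t<t'<T$, (2.7) shows that $Gh(\gamma,t,x)$ differs from $\mathsf E_xGh(\gamma,t',X_{t'-t})$ by at most $\omega(t'-t)+2\omega(T)\mathsf P_x(\sigma_0\le t'-t)$. The latter expectation is continuous in $(t,x)$, and the error is locally uniformly small when $t'-t$ is small. At $t=T$ use $|Gh|\le\omega(T-t)$. □

The function $H$ need not be monotone in $x>0$. For example, take $\ell(s)=s^2$ and Brownian motion with drift $\mu\to-\infty$. Then $H(\gamma,t,|\mu|a)\to-2a$ for $0<a<T-t$, although $H>0$ for large $x$. The next lemma provides a substitute.

Fix $\gamma$ and write

$$[W](t,x,y)=W(\gamma,t,y)F(t,x)-W(\gamma,t,x)F(t,y)\qquad(0\le x\le y).$$

Let $X$ and $Y$ be independent copies of the diffusion started at time $t>\gamma$ from $0<x<y$. Let $\zeta$ be the first time that $X=0$ or $X=Y$, or $T$ if that comes first.

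**Lemma 2.3.** *(a) If $W=Gh+\mathrm{const}$ and $\rho\le\zeta$ is a stopping time of $(X,Y)$, then*

$$[W](t,x,y)=\mathsf E\Big[\int_t^\rho[h](s,X_s,Y_s)\,ds+[W](\rho,X_\rho,Y_\rho)\Big]. \tag{2.8}$$

*(b) For $t<T$ and $0<x<y$,*

$$[H](t,x,y)=K(t,x)F(t,y)-K(t,y)F(t,x)>0. \tag{2.9}$$

*Thus $H/F$ is strictly increasing in $x>0$. In particular, if $H(\gamma,t,x)\ge0$ then $H(\gamma,t,y)>H(\gamma,t,x)$.*

**Proof.** (a) The process $F(s,X_s)$ stopped at $\sigma_0$ is a bounded martingale. Multiply it by the independent martingale $W+\int h$ of the copy $Y$ and integrate by parts. Then exchange the roles of the two copies and subtract.

(b) For $s>t$ let $\tilde K(s,\xi)$ be the mean of $|\ell'(t-g)|I(g\ge s)$ when the process starts from $\xi$ at time $s$, and put $\tilde K(t,\cdot)=K(t,\cdot)$. Then $\tilde K(s,X_s)$ stopped at $\sigma_0$ is a closed martingale. Hence so is

$$\tilde K(s,X_s)F(s,Y_s)-\tilde K(s,Y_s)F(s,X_s)$$

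up to $\zeta$. At $\zeta$ this expression vanishes unless $X_\zeta=0<Y_\zeta$. That event has positive probability, and on it the expression equals $\tilde K(\zeta,0)F(\zeta,Y_\zeta)>0$. □

## 3. Result and proof

Let $\Theta=\{(\gamma,t)\mid0\le\gamma<t<T\}$. A *candidate* is a triple $(c_-,c_+,v)$ with the following properties.

- The functions $c_\pm:\Theta\to E$ are Borel, continuous in $t$, and satisfy $c_-<0<c_+$.
- The weight $v$ is a Borel function of the state with values in $[0,1]$. It equals $1$ if $x=0$ or $c_-<x<c_+$, and it equals $0$ if $x\notin[c_-,c_+]$.

Thus $v$ is free only on the boundaries, and its values there matter only at points where $X$ can spend positive time. Put $U=G(Hv)$. We call the candidate a *solution* if, for all $(\gamma,t)\in\Theta$ and both choices of $c=c_\pm(\gamma,t)$,

$$U(\gamma,t,c)=0\qquad\text{when }l<c<r, \tag{3.1}$$

while, when $c$ is an endpoint of $E$,

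$$U(\gamma,t,\cdot)\le0\text{ near }c,\qquad\text{and}\qquad U(\gamma,t,c)=0\ \text{ if }v(\gamma,t,c)<1. \tag{3.2}$$

Suppose for illustration that both endpoints are natural and $m$ has no atoms. Then (3.2) is void and $v$ plays no role. Let $p$ and $p^0$ be the transition densities, with respect to $m$, of $X$ and of $X$ killed at $0$. The last exit decomposition [15] gives

$$\begin{aligned}U(\gamma,t,x)={}&\int_t^T\!\!\int_{c_-(\gamma,s)}^{c_+(\gamma,s)}H(\gamma,s,y)\,p^0(s-t,x,y)\,m(dy)\,ds\\&+\int_t^T\!\!\int_t^s\!\!\int_{c_-(q,s)}^{c_+(q,s)}H(q,s,y)\,p(q-t,x,0)\,f(s-q,y)\,m(dy)\,dq\,ds,\end{aligned}$$

so (3.1) is a coupled Volterra system for $c_-$ and $c_+$.

Finally, let $D=\{z\mid x\ne0,\ V(z)=0\}$ and $\tau_D=\inf\{s\ge t\mid Z_s\in D\}\wedge T$.

**Theorem 3.1.** *Consider problem (2.6) for any diffusion and loss as in Section 2.*

*(a) The stopping time $\tau_D$ is optimal. There are jointly continuous functions $b_\pm:\Theta\to E$ with $b_-<0<b_+$ and $b_\pm(\gamma,T-)=0$ such that, for $(\gamma,t)\in\Theta$ and $x\in(l,r)\setminus\{0\}$,*

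$$(\gamma,t,x)\in D\iff x\le b_-(\gamma,t)\ \text{ or }\ x\ge b_+(\gamma,t). \tag{3.3}$$

*In particular, the boundaries never reach a natural endpoint.*

*(b) There is a weight $w$ such that $(b_-,b_+,w)$ is a solution of (3.1)+(3.2) and*

$$V=G(Hw). \tag{3.4}$$

*This formula determines $V_*$, and it also decides whether an endpoint of $E$ belongs to $D$.*

*(c) Every solution $(c_-,c_+,v)$ of (3.1)+(3.2) satisfies $c_\pm=b_\pm$ and $G(Hv)=V$.*

*(d) If $\ell$ is convex, then $b_+$ and $-b_-$ are nonincreasing in $t$ and nondecreasing in $\gamma$. If $\ell$ is linear on each side of $0$, they do not depend on $\gamma$.*

**Proof.** 1. *Representation of $V$.* We use a penalisation argument (cf. [8]). Fix $\varepsilon>0$, let $\chi(u)=1\wedge(u^-/\varepsilon)$, and consider the equation

$$W=G\big(H^+\chi(W)-H^-\big).$$

Its right side is a contraction in the supremum norm on time intervals of length $\delta$ with $\omega(\delta)<\varepsilon$. Working backwards from $T$, we obtain a bounded Borel solution $W$.

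Applying (2.7) at the first time that $W(Z)\le0$ shows that $W\le0$. Since $H^+\chi(W)-H^-\le H$, applying it at an arbitrary $\tau$ gives $W\le V$. Applying it at the first time that $W(Z)\ge-\varepsilon$ gives $W\ge V-\varepsilon$. Hence $W\to V$ uniformly as $\varepsilon\downarrow0$.

It follows that $V$ is Borel and $V(Z)$ is right-continuous. Moreover, the process $N_s=V(Z_s)+\int_t^sH(Z_q)\,dq$ has the following properties, inherited from $W$:

- $N$ is a submartingale and $N-\int_t^\cdot H^+(Z_q)\,dq$ is a supermartingale;
- for each $\varepsilon>0$, $N$ is a martingale until $V(Z)\ge-\varepsilon$.

The Doob–Meyer compensator of $N$ is therefore $A_s=\int_t^sk_q\,dq$, with $k$ adapted and $0\le k\le H^+(Z)$.

For $x\ne0$ and $t<T$ define the Borel function

$$\kappa(z)=\limsup_{n\to\infty}n\,\mathsf E_zA_{t+1/n}=\limsup_{n\to\infty}n\big(\mathsf E_zN_{t+1/n}-V(z)\big). \tag{3.5}$$

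The part of $A_{t+1/n}$ accumulated after $\sigma_0$ has mean $o(1/n)$ by Lemma 2.1 and (2.2). Before $\sigma_0$ we have $k_s\le\ell'(s-\gamma)$, which is bounded. Bounded convergence now shows that $0\le\kappa\le H^+$ and that $\kappa=0$ where $V<0$. The same estimates, with the Markov property and Lebesgue's differentiation theorem, show that almost surely $k_s=\kappa(Z_s)$ for almost every $s$ with $X_s\ne0$.

Set $w=1-\kappa/H$ where $H>0$ and $t<T$, and set $w=1$ elsewhere. Since $H\le0$ at $x=0$, we have $H(Z_s)-k_s=(Hw)(Z_s)$ for almost every $s$. This proves (3.4), and

$$0\le w\le1,\qquad Hw\le H,\qquad w=1\text{ outside }D. \tag{3.6}$$

Right-continuity gives $V(Z_{\tau_D})=0$, so (2.7) shows that $\tau_D$ is optimal.

By (2.6), $|V(\gamma,t,x)-V(\gamma',t,x)|\le2\omega(|\gamma-\gamma'|)$. With Lemma 2.2(b), this shows that $V$ is jointly continuous for $x\ne0$. Also $V<0$ wherever $H<0$, $x\neq0$ and $t<T$, since a short wait then has negative cost.

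2. *Shape of $D$.* Apply (2.8) to $V$, with $\rho$ the minimum of $\zeta$ and the time at which the copy $Y$ enters $D$. Before $\rho$ we have $[Hw]\ge[H]$ by (3.6). At $\rho$ we have $[V]\ge0$. Indeed, $[V]$ vanishes if the copies meet or $\rho=T$, and in the remaining cases it equals $-V(\gamma,\rho,X_\rho)F(\rho,Y_\rho)$. Thus

$$[V](t,x,y)\ge\mathsf E\int_t^\rho[H](s,X_s,Y_s)\,ds\ge0. \tag{3.7}$$

So $V/F$ is nondecreasing in $x>0$. As $V\le0$, this gives (3.3) with

$$b_+(\gamma,t)=\inf\{x>0\mid V(\gamma,t,x)=0\},$$

where $\inf\emptyset=r$. Lemma 2.2(a) gives $b_+>0$, and continuity of $V$ makes $b_+$ lower semicontinuous. If $b_+<r$, then $H\ge0$ at $b_+$, and so $H>0$ above $b_+$ by Lemma 2.3(b).

3. *A criterion for stopping.* The following claim is a probabilistic form of a support estimate for variational inequalities [4]. Let $0<y<x<r$, $\gamma<t<t'\le T$ and $\eta>0$. Suppose that $V(\gamma,t',\cdot)=0$ on $[y,r]\cap E$ and that

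$$H(\gamma,s,y)\ge\eta,\qquad V(\gamma,s,y)\ge-\eta\,\psi(y,x)\qquad(t\le s<t'). \tag{3.8}$$

Then $V(\gamma,t,x)=0$.

To see this, let $\rho=\tau_D\wedge\sigma_y\wedge t'$. By Lemma 2.3(b) we have $H(Z_s)\ge\eta$ before $\rho$. Hence (2.7) and (2.1) give

$$V(\gamma,t,x)\ge\eta\,\mathsf E_z(\rho-t)-\eta\,\psi(y,x)\,\mathsf P_z(\sigma_y\le\rho)\ge0.$$

We apply the claim twice with $t'=T$. First, $H(\gamma,s,y)\to\ell'(T-\gamma)>0$ and $V(\gamma,s,y)\to0$ as $s\uparrow T$. Since $y<x$ are arbitrary, $b_+(\gamma,T-)=0$.

Second, let $r$ be natural and fix $(\gamma,t)$. By (2.1) and Lemma 2.2(a), $F(s,y)\to1$ and $K(s,y)\to0$ uniformly in $s$ as $y\uparrow r$. So the first inequality in (3.8) holds for some $y$ and $\eta$. The second then holds for $x$ near $r$, because $\psi(y,x)\to\infty$. Hence $b_+<r$.

4. *Continuity of the boundaries.* Suppose that $b_+$ is not upper semicontinuous at $(\gamma,t)$. Then there are $(\gamma_n,t_n)\to(\gamma,t)$ and points with

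$$b_+(\gamma,t)<x_1<x_2<x_3<x_4<b_+(\gamma_n,t_n)\quad\text{for all }n.$$

We have $H(\gamma,t,x_3)>0$ and $V(\gamma,t,x_3)=0$. By continuity there are $\eta,\delta>0$ such that, for large $n$, (3.8) holds for $\gamma_n$, $y=x_3$, $x=x_4$ and all $s\in[t_n,t_n+\delta]$. Since $V(\gamma_n,t_n,x_4)<0$, Step 3 shows that $b_+(\gamma_n,\cdot)>x_3$ on this whole time interval.

Now use (3.7) at $(\gamma_n,t_n)$ with starting points $x_1$ and $x_2$. Fix disjoint compact neighbourhoods of these points inside $(0,x_3)$. The time $\rho$ cannot occur before time $t_n+\delta$ while both copies remain in their neighbourhoods. On these neighbourhoods $[H]$ is bounded below by a positive constant, by (2.9) and continuity. Hence

$$V(\gamma_n,t_n,x_2)F(t_n,x_1)-V(\gamma_n,t_n,x_1)F(t_n,x_2)$$

is bounded below by a positive constant. But it tends to $0$, since $V(\gamma,t,x_1)=V(\gamma,t,x_2)=0$. This contradiction proves (a).

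5. *Integral equations.* Let $x>b_+(\gamma,t)$ and choose $\alpha\in(b_+(\gamma,t),x)$. By Step 4, $V(\gamma,s,\cdot)$ vanishes above $\alpha$ for $s$ near $t$. So (2.2) gives $\mathsf E_zV(Z_{t+\delta})=O(\delta^2)$. Similarly $\delta^{-1}\mathsf E_z\int_t^{t+\delta}H(Z_s)\,ds\to H(z)$, because $H$ is continuous and bounded before $\sigma_\alpha$. By (3.5), $\kappa(z)=H(z)>0$, that is, $w(z)=0$.

Together with (3.6), this shows that $(b_-,b_+,w)$ is a candidate. It satisfies (3.1)+(3.2) by (3.4), (3.6) and $V\le0$. This proves (b).

6. *Uniqueness.* Let $(c_-,c_+,v)$ be a solution and let $U=G(Hv)$. The main task is to show that $U\le0$. In (i)–(iii) we fix $\gamma$, omit it from the notation, and write $c(t)=c_+(\gamma,t)$.

(i) *We have $U(t,x)=0$ for $x>c(t)$.* Apply (2.7) at the first time $\rho$ at which $X$ meets $c$, or at $T$ if it does not. Before $\rho$ we have $v=0$. At $\rho<T$ we have $U=0$ by (3.1) if $c(\rho)<r$. If $c(\rho)=r$, the same follows by continuity of $U$ along $(s,c(s))$ as $s\uparrow\rho$.

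(ii) *For almost every $t$ the following is impossible:* $y=c(t)<r$, $H(t,y)>0$, and for some $\eta>0$

$$U(t,\xi)\ge\eta\big(F(t,y)-F(t,\xi)\big)\quad\text{for all }\xi<y\text{ near }y. \tag{3.9}$$

By the Denjoy–Young–Saks theorem [14, Chapter IX], the upper left derivative of any real function exceeds $-\infty$ almost everywhere. So for almost every $t$ with $c(t)<r$ there are a constant $L$ and a sequence $\delta\downarrow0$ along which $y_\delta=y\vee c(t-\delta)$ satisfies

$$S(y_\delta)-S(y)\le L\delta.$$

Take such a $t$ and suppose that the situation in (ii) occurs. Let $\Phi(\xi)=(F(t,y)-F(t,\xi))^+I(\xi>0)$. Choose $\alpha\in(0,y)$ so that $U(t,\cdot)\ge\eta\Phi$ above $\alpha$, and so that $H(s,\cdot)>0$ above $\alpha$ for $s$ near $t$. Start from $y_\delta$ at time $t-\delta$ and apply (2.7) at $\sigma_\alpha\wedge t$. By (i), (3.1) and (2.2),

$$0=U(t-\delta,y_\delta)\ge\eta\,\mathsf E_{y_\delta}\Phi(X_\delta)-O(\delta^2). \tag{3.10}$$

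We show that the expectation is at least a positive multiple of $\delta$. Choose $\beta\in(y,r)$ so close to $y$ that $L\,m((y,\beta))\le1/8$. The Green function of $(y,\beta)$ gives

$$\mathsf E_{y_\delta}(\sigma_y\wedge\sigma_\beta)\le\big(S(y_\delta)-S(y)\big)\,m((y,\beta))\le\delta/8.$$

Also $\mathsf P_{y_\delta}(\sigma_\beta<\sigma_y)\to0$. Hence $\mathsf P_{y_\delta}(\sigma_y\le\delta/2)\ge1/2$ for small $\delta$. Next, with $u=T-t$,

$$\begin{aligned}\mathsf E_y\Phi(X_s)&\ge\mathsf E_y\big[F(t,y)-F(t,X_s);\,\sigma_0>s\big]\\&\ge\mathsf P_y(u<\sigma_0\le u+s)-\mathsf P_y(\sigma_0\le s)=f(u,y)\,s+o(s).\end{aligned}$$

The strong Markov property at $\sigma_y$ now gives $\mathsf E_{y_\delta}\Phi(X_\delta)\ge f(u,y)\delta/8$ for small $\delta$. This contradicts (3.10).

(iii) *Let $M\ge0$ be the supremum of $U$ over all states. Then $U\le M(1-F)$.* Fix $M'>M$ and put $Q=M'-U>0$. Define

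$$\Delta(t)=\sup_{0<x\le y}[Q](t,x,y)\ge0.$$

We show that $\Delta=0$. Since $F$ is increasing in $x$, we have $\Delta(t)\le2\omega(T-t)\to0$ as $t\uparrow T$.

For $0<x<y$, (2.9) and $v(x)\ge v(y)$ give

$$-[Hv](t,x,y)\le\big(v(t,x)-v(t,y)\big)H(t,y)F(t,x)\le\big((1-v)H^+\big)(t,y).$$

Moreover $[Q]\le0$ when $x=0$ or $x=y$. So (2.8) yields, for $t<t'<T$,

$$[Q](t,x,y)\le\Delta(t')+\mathsf E\int_t^{t'\wedge\zeta}\big((1-v)H^+\big)(s,Y_s)\,ds. \tag{3.11}$$

The integrand is at most $\ell'(s-\gamma)$. Hence, on each compact subinterval of $(\gamma,T)$, the function $\Delta(t)+\Lambda t$ is nondecreasing for some constant $\Lambda$. Consequently $\Delta$ is differentiable almost everywhere and $\Delta(t')-\Delta(t)\ge\int_t^{t'}\Delta'(s)\,ds$. It is therefore enough to prove that $\Delta'\ge0$ almost everywhere.

Take a point $t$ of differentiability at which (ii) applies. If $\Delta(t)=0$ then $\Delta'(t)=0$, so assume $\Delta(t)>0$. By (i), $[Q]\le0$ when $x\ge c(t)$, and $[Q]$ is nonincreasing in $y\ge c(t)$. Also $\limsup[Q]\le0$ as $x\downarrow0$, uniformly in $y$. Thus the supremum is attained at some $0<x<y\le c(t)$.

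If $U(t,y)=0$, then the inequality $[Q](t,x,\xi)\le[Q](t,x,y)$ for $\xi\in[x,y]$ is exactly (3.9), with $\eta=Q(t,x)/F(t,x)$. When $y=r$ this contradicts (3.2). When $y=c(t)<r$ it forces $H(t,y)\le0$ by (ii). Only three cases remain.

- If $y<c(t)$, then $v=1$ near $(t,y)$.
- If $y=c(t)=r$ and $U(t,r)<0$, then $U(s,r)<0$ for $s$ near $t$. By (i) and (3.2), $c(s)=r$ and $v(s,r)=1$ for these $s$. Again $v=1$ near $(t,y)$.
- If $H(t,y)\le0$, then $H^+$ is continuous and vanishes at $(t,y)$.

In each case the expectation in (3.11) is $o(t'-t)$ by bounded convergence. The left side of (3.11) equals $\Delta(t)$, so $\Delta'(t)\ge0$. This proves that $\Delta=0$.

For $0<x\le c(t)$ we conclude that

$$Q(t,x)\ge Q(t,x)F(t,c(t))\ge Q(t,c(t))F(t,x)\ge M'F(t,x),$$

because $U(t,c(t))\le0$. Letting $M'\downarrow M$ gives $U\le M(1-F)$ there. For $x>c(t)$ the inequality follows from (i), and for $x=0$ it is trivial.

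(iv) *We have $U\le0$.* Suppose that $M>0$ and choose $\delta\in(0,T)$ with $\omega(\delta)\le M/2$. Then $U\le M/2$ when $t\ge T-\delta$.

For $t<T-\delta$ let $\pi(z)=\mathsf P_z(g<t+\delta)=\mathsf E_zF(t+\delta,X_{t+\delta})$. Since $H^+(Z_s)\le\mathsf E_z[\ell'(s-g)I(g<s)\mid\mathcal F_s]$, we have

$$\mathsf E_z\int_t^{t+\delta}H^+(Z_s)\,ds\le\omega(\delta)\pi(z).$$

So (2.7) and (iii) give

$$U(z)\le\omega(\delta)\pi(z)+M(1-\pi(z))\le M-M\pi(z)/2.$$

Now $\inf_z\pi(z)>0$. Indeed, with probability bounded below, the process is outside a fixed small neighbourhood of $0$ at some time in $[t,t+\delta]$ and then avoids $0$ for a time $T$. Hence $\sup U<M$, a contradiction.

(v) *Identification.* Suppose that $v(\gamma,t,x)<1$ with $x>0$. Then $x\ge c:=c_+(\gamma,t)$ and $U(\gamma,t,c)=0$. If $H(\gamma,t,c)<0$, then $c$ is not absorbing. Apply (2.7) at the exit from a neighbourhood of $(t,c)$ on which $H<0$. With positive probability $X$ spends positive time there below $c_+$, where $v=1$. By (iv) this gives $U(\gamma,t,c)<0$, which is false. Therefore $H(\gamma,t,c)\ge0$, and $H(\gamma,t,x)\ge0$ by Lemma 2.3(b).

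We have shown that $Hv\le H$. With $U\le0$, (2.7) at an arbitrary $\tau$ gives $U\le V$. Since $v=1$ where $U<0$, (2.7) at the first time that $U(Z)=0$ gives $U\ge V$. So $U=V$, and (3.1) yields $b_+\le c_+$.

If $b_+(\gamma,t)<x<c_+(\gamma,t)$ for some $x$, then $U=0$ and $Hv>0$ on a neighbourhood of $(t,x)$. This contradicts (2.7). Hence $b_+=c_+$, and (c) is proved.

7. *Convex losses.* Measure time from $t$. Then

$$V(\gamma,t,x)=\inf_{0\le\tau\le T-t}\mathsf E_x\big[\ell(\tau-\hat g)-\ell(-\hat g)\big],$$

where $\hat g$ is the last zero in $[0,T-t]$, or $\gamma-t$ if there is none. Increasing $t$ or decreasing $\gamma$ can only decrease $\hat g$, path by path, and cannot enlarge the set of stopping times. For convex $\ell$ it therefore cannot decrease $V$. If $\ell$ is linear on each side of $0$, then $H$, and hence $V$, does not depend on $\gamma$. This proves (d). □

**Remark 1 (Brownian motion).** Let $X=B^\mu$ be Brownian motion with drift and let $\ell(s)=|s|$. Then $H=2F-1$, and for candidates independent of $\gamma$ the system (3.1) is the system (3.6)+(3.7) of [7]. Theorem 3.1 shows that the boundaries of [7] are its only continuous solution with $c_-<0<c_+$ on $[0,T)$. The requirement in [7] that $H\ge0$ on both curves is not needed. Some restriction must remain, since $c_-=c_+=0$ solves the equations trivially. We do not know whether continuity of the candidates can be dropped as well.

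**Remark 2 (the time of the maximum).** The process $X_t=\max_{s\le t}B^\mu_s-B^\mu_t$ is a regular diffusion on $[0,\infty)$, reflected at $0$, and it generates the same filtration as $B^\mu$. Its last zero before $T$ is the time $\theta$ at which $B^\mu$ attains its maximum on $[0,T]$. Theorem 3.1 therefore solves $\inf_\tau\mathsf E|\tau-\theta|^p$ for all $p>0$ and all $\mu$. It is optimal to stop when $X_t\ge b_+(\gamma_t,t)$, where $b_+$ is the unique positive, finite, continuous solution of (3.1).

**Remark 3 (continuous losses).** The interval form of the continuation set needs neither smoothness nor strict monotonicity of the loss. Let $\ell$ be continuous, nonincreasing on $[-T,0]$ and nondecreasing on $[0,T]$, and define $V$ by the first expression in (2.6). Then $\ell$ is a uniform limit of losses satisfying (2.3), and the corresponding value functions converge uniformly to $V$. So $V/F$ is again nondecreasing in $|x|$ on each side of $0$, and $V(Z)$ is right-continuous.

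In the limit we also get $\mathsf E[\ell(\tau-g)+V(Z_\tau)]\ge V_*$ for all $\tau$, with equality at the first time $\rho_\varepsilon$ that $V(Z)\ge-\varepsilon$. Thus $\mathsf E\,\ell(\rho_\varepsilon-g)\le V_*+\varepsilon$, and the increasing limit $\rho$ of $\rho_\varepsilon$ as $\varepsilon\downarrow0$ is optimal. The first inequality then forces $V(Z_\rho)=0$. Hence the first entry time into $\{V=0\}$ is optimal.

**Remark 4 (jumps).** Continuity of the paths cannot simply be omitted from Theorem 3.1. Let $X=x+\varepsilon B+J$, where $J$ is an independent symmetric simple random walk with jump rate $\lambda$, and let $\ell(s)=|s|$. As in [7, Remark 1], the running cost is $H=2F-1$. We work at time $0$.

Observed at the inverse local time of $B$ at zero, $J$ is an irreducible walk on the integers with characteristic exponent of order $|u|$ near $0$. It is therefore recurrent. By scaling we can choose $\lambda$ so that, with probability greater than $1/2$, there is a time $s\le T$ with $B_s=0$ and $J_s=-1$. Then $H(0,1)<0$ for every $\varepsilon$, and so $V(0,1)<0$.

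Now choose $\varepsilon$ with $\varepsilon^2\le1/(32T)$ and $\mathsf P(\max_{s\le T}|\varepsilon B_s|\ge1/4)\le1/4$. Then $H\ge1/2$ at all points whose distance from the integers is at least $1/4$. Start from $x=1/2$ and let $\rho$ be the first time that $|\varepsilon B|=1/4$. For every $\tau\le T$ we have $\mathsf E(\tau\wedge\rho)=\mathsf EB_{\tau\wedge\rho}^2\ge\mathsf P(\rho\le\tau)/(16\varepsilon^2)$. Therefore

$$\mathsf E\int_0^\tau H(s,X_s)\,ds\ge\tfrac12\mathsf E(\tau\wedge\rho)-T\,\mathsf P(\rho\le\tau)\ge0.$$

So $V(0,1/2)=0>V(0,1)$, and the continuation set is not an interval around $0$.

## References

[1] Baurdoux, E. J. and Pedraza, J. M. Predicting the last zero of a spectrally negative Lévy process. arXiv:1805.12190.

[2] Baurdoux, E. J. and Pedraza, J. M. Predicting the last zero before an exponential time of a spectrally negative Lévy process. arXiv:2108.04480.

[3] Baurdoux, E. J. and Pedraza, J. M. (2024). $L^p$ optimal prediction of the last zero of a spectrally negative Lévy process. *Ann. Appl. Probab.* 34. arXiv:2003.06869.

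[4] Brezis, H. and Friedman, A. (1976). Estimates on the support of solutions of parabolic variational inequalities. *Illinois J. Math.* 20.

[5] De Angelis, T. (2015). A note on the continuity of free-boundaries in finite-horizon optimal stopping problems for one-dimensional diffusions. *SIAM J. Control Optim.* 53.

[6] du Toit, J. and Peskir, G. (2008). Predicting the time of the ultimate maximum for Brownian motion with drift. In *Mathematical Control Theory and Finance*, Springer, 95–112.

[7] du Toit, J., Peskir, G. and Shiryaev, A. N. (2008). Predicting the last zero of Brownian motion with drift. *Stochastics* 80, 229–245.

[8] El Karoui, N., Kapoudjian, C., Pardoux, E., Peng, S. and Quenez, M. C. (1997). Reflected solutions of backward SDE's, and related obstacle problems for PDE's. *Ann. Probab.* 25.

[9] Glover, K. and Hulley, H. (2014). Optimal prediction of the last-passage time of a transient diffusion. *SIAM J. Control Optim.* 52.

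[10] Itô, K. and McKean, H. P. (1965). *Diffusion Processes and Their Sample Paths*. Springer.

[11] Karlin, S. and McGregor, J. (1959). Coincidence probabilities. *Pacific J. Math.* 9.

[12] Kruse, T. and Strack, P. An inverse optimal stopping problem for diffusion processes. arXiv:1406.0209.

[13] Peskir, G. (2005). On the American option problem. *Math. Finance* 15.

[14] Saks, S. (1937). *Theory of the Integral*, 2nd ed. Monografie Matematyczne 7.

[15] Salminen, P., Vallois, P. and Yor, M. (2007). On the excursion theory for linear diffusions. *Japan. J. Math.* 2, 97–127.

[16] Shiryaev, A. N. (2002). Quickest detection problems in the technical analysis of the financial data. In *Mathematical Finance: Bachelier Congress 2000*, Springer.

[17] Urusov, M. A. (2005). On a property of the moment at which Brownian motion attains its maximum and some optimal stopping problems. *Theory Probab. Appl.* 49.
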